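\documentclass[3p,square]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lin}{\mathrm{Lin}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\begin{frontmatter}
\title{A necessary and sufficient integrability condition for random time horizon BSDEs with stochastic monotonicity generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

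\begin{abstract}
We consider a $k$-dimensional backward stochastic differential equation (BSDE) up to a stopping time $\tau\le+\infty$. The generator is monotone in $y$ and Lipschitz in $z$, with random coefficients $\mu$ and $\nu$ such that $\int_0^\tau(|\mu|+\nu^2)\dd t$ is almost surely finite. We determine exactly how large the data may be if the equation is to be well posed for all such generators. For $k\ge2$, the condition is integrability against each member of an explicit family of weights. For $k=1$, it is uniform integrability. We deduce the exact range of the weighted $L^p$ theory with weight $\exp\int(\mu+\frac\rho2\nu^2)$, namely $p\ge1+1/\rho$, together with $\rho\ge1$ for systems. At $p=1+1/\rho$ the free term needs a Lorentz condition, which is optimal. This settles the case $\rho=1$ excluded by Li, Zhang and Fan, and answers a question of Zhang, Zhu and Fan. We also solve systems with $L\exp(\lambda\sqrt{2\log(1+L)})$-integrable data at the critical value of $\lambda$.
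\end{abstract}

\begin{keyword}
Backward stochastic differential equation \sep Weighted solution \sep Random terminal time \sep Stochastic monotonicity condition \sep Critical integrability
\MSC[2020] 60H10
\end{keyword}
\end{frontmatter}

\section{Introduction}

Since Pardoux and Peng \cite{PP} solved nonlinear BSDEs with Lipschitz generators and square-integrable data, much work has gone into weakening both requirements. This paper concerns the integrability of the data in the equation
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^\tau g(s,Y_s,Z_s)\dd s-\int_t^\tau Z_s\dd B_s,\qquad t\in[0,\tau],
\end{equation}
written BSDE$(\xi,\tau,g)$. Here $B$ is a $d$-dimensional Brownian motion with augmented filtration $(\F_t)$, $\tau$ is a stopping time with values in $[0,+\infty]$, $\xi\in\R^k$ is $\F_\tau$-measurable, and $g(\cdot,y,z)$ is progressively measurable for each $(y,z)\in\R^k\times\R^{k\times d}$. A \emph{solution} is a progressively measurable pair $(Y,Z)$ satisfying \eqref{bsde}, with $Y$ continuous and $\int_0^\tau(|g(t,Y_t,Z_t)|+|Z_t|^2)\dd t<\infty$ almost surely. We suppose that
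\begin{align}
\langle y-y',g(t,y,z)-g(t,y',z)\rangle&\le\mu_t|y-y'|^2,\label{mon}\\
|g(t,y,z)-g(t,y,z')|&\le\nu_t|z-z'|,\label{lip}
\end{align}
where $\mu\in\R$ and $\nu\ge0$ are fixed progressively measurable processes with
\[
\int_0^\tau(|\mu_t|+\nu_t^2)\dd t<\infty\quad\text{a.s.}
\]

Let us recall what is known. Monotone generators with constant coefficients were treated in \cite{DP,Pardoux,BDHPS}, and weighted spaces for random coefficients go back to \cite{EH}. Put
\begin{equation}\label{weight}
W_t=\exp\int_0^ta_s\dd s,\qquad\text{where}\quad a\ge\mu+\frac\rho2\nu^2,\quad\int_0^\tau|a_t|\dd t<\infty .
\end{equation}
Li, Zhang and Fan \cite[Theorem 3.1]{LZF} proved existence and uniqueness when $W_\tau\xi$ and $\int_0^\tau W_t|g(t,0,0)|\dd t$ are in $L^2$, for $\mu\ge0$ and $a=\beta\mu+\frac\rho2\nu^2$ with $\beta\ge1$ and $\rho>1$. Li and Fan \cite{LF} passed to $L^p$. Zhang, Li, Hu and Fan \cite{ZLHF} allowed real-valued $\mu$, a weaker growth condition, and every weight \eqref{weight} with $\rho>\max\{1,\frac1{p-1}\}$. To our knowledge this is the most general result for systems. For $k=1$, Zhang, Zhu and Fan \cite[Theorem 4.2]{ZZF} need only $\rho>\frac1{p-1}$ and a pathwise growth condition, and they ask whether their results extend to systems.

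For scalar equations with constant coefficients on a bounded interval, one can go below every $L^p$, $p>1$. The space $L\exp(\lambda\sqrt{2\log(1+L)})$ was treated by Hu and Tang \cite{HT}, by Buckdahn, Hu and Tang \cite{BHT} and, at the critical $\lambda$, by Fan and Hu \cite{FH}. Ren, Touzi and Yang \cite{RTY} assume uniform integrability under all Girsanov measures whose drift is bounded by the Lipschitz constant. These works use comparison or a change of measure, and neither is available for a general system.

We replace the single weight $W$ by a family. For $k\ge2$ it consists of the processes
\[
D^q_t=\exp\Big(\int_0^tq_s\dd B_s+\int_0^t\big(\mu_s+\tfrac12\nu_s^2-|q_s|^2\big)\dd s\Big),\qquad |q|\le\nu .
\]
Theorem \ref{main} states that \eqref{bsde} is well posed as soon as
\begin{equation}\label{introcond}
\E\Big[D^q_\tau|\xi|+\int_0^\tau D^q_t|g(t,0,0)|\dd t\Big]<\infty\quad\text{for each }q.
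\end{equation}
No uniformity in $q$ is assumed. Theorem \ref{nec} shows that \eqref{introcond} is also necessary, if the conclusion is to hold for all generators and all data of a given size. (A particular generator may need less.) Both theorems also cover $k=1$, with a condition of the type used in \cite{RTY}. They have the following consequences.
\begin{itemize}
\item With the weight of \cite{LZF}, the terminal value need only lie in the weighted $L^{1+1/\rho}$, and $\rho=1$ is allowed (Corollary \ref{corW}). Outside the range of this corollary both existence and uniqueness fail (Examples \ref{exsub} and \ref{exlor}).
\item The existence and uniqueness theorem of \cite{ZZF} extends to systems if and only if $\rho\ge1$ (Remark \ref{compare}).
\item The critical integrability condition of \cite{FH} suffices in every dimension (Corollary \ref{corO}).
\end{itemize}

Two observations drive the proof. First, the part of $Z$ orthogonal to $Y$ cannot be removed by a change of measure, but it produces a positive term in It\^o's formula for $|Y|$. Keeping this term gives an $L^1$ estimate with constant one, which linear equations attain. Second, for $k\ge2$ the processes $(D^q)^2$ form a countably convex set. This turns \eqref{introcond} into uniform integrability.

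Section 2 introduces the weights, the linear equations that motivate them, and the a priori estimate. Section 3 contains the main theorems, their corollaries and the counterexamples. Existence is proved in Section 4.

\section{Preliminaries}

\subsection{Notation and a definition}

Vectors and matrices carry the Euclidean norm, and $\hat y=\one_{y\ne0}\,y/|y|$. Relations between random objects hold almost surely, or $\mathrm d\PP\times\mathrm dt$-almost everywhere. Processes are progressively measurable and indexed by the compact interval $[0,\tau]$. In particular a continuous process has a finite limit at infinity on $\{\tau=\infty\}$. We write $\Sigma$ for the set of stopping times $\sigma\le\tau$, and $\E_\sigma$, $\PP_\sigma$ for conditioning on $\F_\sigma$. A process $U$ is of class (D) if $\{U_\sigma:\sigma\in\Sigma\}$ is uniformly integrable.

Let $\Q$ be the set of $\R^{1\times d}$-valued processes $q$ with $|q|\le\nu$. Let $\kappa=0$ if $k=1$ and $\kappa=1$ if $k\ge2$. Define
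\begin{equation}\label{defD}
\EE(q)_t=e^{\int_0^tq_s\dd B_s-\frac12\int_0^t|q_s|^2\dd s},\qquad
D^q_t=\EE(q)_t\exp\int_0^t\Big(\mu_s+\frac\kappa2(\nu_s^2-|q_s|^2)\Big)\dd s .
\end{equation}
Each $D^q$ is continuous and strictly positive on $[0,\tau]$. By Doob's inequality,
\begin{equation}\label{L2}
\sup_{q\in\Q}\E\Big[\sup_{t\le\sigma}(D^q_t)^2\Big]<\infty\quad\text{whenever }\int_0^\sigma(|\mu_t|+\nu_t^2)\dd t\text{ is bounded.}
\end{equation}

\begin{dfn}
The space $\D$ consists of the continuous $\R^k$-valued processes $Y$ such that $D^q|Y|$ is of class (D) for each $q\in\Q$. We set
\[
\|Y\|_\D=\sup_{q\in\Q,\ \sigma\in\Sigma}\E[D^q_\sigma|Y_\sigma|].
\]
A solution $(Y,Z)$ with $Y\in\D$ is called a \emph{$\D$-solution}.
\end{dfn}

Some restriction on solutions is unavoidable. Even for $g=0$ and $\tau=1$, every terminal value admits solutions starting from every point, by Dudley's theorem \cite{Dudley}.

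An \emph{envelope} is a pair $(\eta,f)$, where $\eta\ge0$ is a finite $\F_\tau$-measurable variable and $f\ge0$ is a process with $\int_0^\tau f_t\dd t<\infty$. We put
\[
X^q=X^q(\eta,f)=D^q_\tau\eta+\int_0^\tau D^q_tf_t\dd t
\]
and consider two conditions on an envelope:
\begin{itemize}
\item[(I)] $\E[X^q]<\infty$ for each $q\in\Q$;
\item[(U)] the family $\{X^q:q\in\Q\}$ is uniformly integrable.
\end{itemize}

\subsection{A motivational example}

Each $D^q$ is the modulus of the integrating factor of a linear equation. For $y\in\R^k$ let $\tilde y=y$ if $k=1$, and $\tilde y=y_1+iy_2$ if $k\ge2$. In the second case we also regard a complex number as a vector of $\R^2\times\{0\}\subset\R^k$. Given $q\in\Q$, put
\[
c=q+i\kappa\sqrt{\nu^2-|q|^2}\,(1,0,\dots,0),\qquad
\Gamma_t=\exp\Big(\int_0^tc_s\dd B_s+\int_0^t\Big(\mu_s-\frac12\sum_{j=1}^d(c^j_s)^2\Big)\dd s\Big).
\]
Then $|c|\le\nu$ and $\mathrm d\Gamma=\Gamma(\mu\dd t+c\dd B)$. The real part of $\sum_j(c^j)^2$ is $|q|^2-\kappa(\nu^2-|q|^2)$, so $|\Gamma|=D^q$.

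For an envelope $(\eta,f)$, let $\Lin(q,\eta,f)$ denote equation \eqref{bsde} with
\[
\xi=\eta\,\frac{\overline\Gamma_\tau}{|\Gamma_\tau|},\qquad
g(t,y,z)=\mu_ty+\sum_{j=1}^dc^j_t\,\widetilde{z^j}+f_t\frac{\overline\Gamma_t}{|\Gamma_t|},
\]
where $z^j$ is the $j$th column of $z$. This generator satisfies \eqref{mon} and \eqref{lip}. Also $|\xi|=\eta$ and $|g(\cdot,0,0)|=f$.

\begin{lem}\label{lin}
For every solution of $\Lin(q,\eta,f)$, the process $\Gamma_t\tilde Y_t+\int_0^tD^q_sf_s\dd s$ is a local martingale with terminal value $X^q$. If $Y\in\D$, then $\E[X^q]=\tilde Y_0<\infty$.
\end{lem}

\begin{proof}
In the product rule for $\Gamma\tilde Y$, the drift terms containing $\mu$ and $c$ cancel, leaving $-D^qf$. For the second assertion, take expectations along a localizing sequence. The term $\Gamma\tilde Y$ passes to the limit because it is of class (D), and the integral by monotone convergence.
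\end{proof}

\subsection{An a priori estimate}

The next estimate shows that these linear equations are the worst case.

\begin{pro}\label{apriori}
Let $Y\in\D$ satisfy $\mathrm dY=-G\dd t+Z\dd B$, with $\int_0^\tau(|G|+|Z|^2)\dd t<\infty$ and
\[
\langle\hat Y,G\rangle\le f+\mu|Y|+\nu|Z|,
\]
where $f\ge0$ and $\int_0^\tau f\dd t<\infty$. Then there is $\bar q\in\Q$ such that
\begin{equation}\label{ap1}
D^{\bar q}_\sigma|Y_\sigma|\le\E_\sigma\Big[D^{\bar q}_\tau|Y_\tau|+\int_\sigma^\tau D^{\bar q}_tf_t\dd t\Big],\qquad\sigma\in\Sigma .
\end{equation}
Moreover,
\begin{equation}\label{ap2}
\|Y\|_\D\le\sup_{q\in\Q}\E\big[X^q(|Y_\tau|,f)\big].
\end{equation}
\end{pro}

\begin{proof}
Put $\zeta=\hat Y^*Z\in\R^{1\times d}$ and $w^2=|Z|^2-|\zeta|^2\ge0$. The It\^o--Tanaka formula for the Euclidean norm \cite[Lemma 2.2 with $p=1$]{BDHPS} reads
\[
\mathrm d|Y|=\Big(-\langle\hat Y,G\rangle+\frac{w^2}{2|Y|}\one_{Y\ne0}\Big)\dd t+\zeta\dd B+\mathrm d\ell,
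\]
with $\ell$ continuous and nondecreasing. Let $\bar q=\one_{Z\neq0}\,\nu\zeta/|Z|\in\Q$. We claim that on $\{Y\ne0\}$
\begin{equation}\label{key}
\langle\bar q,\zeta\rangle+\frac{w^2}{2|Y|}+\frac\kappa2(\nu^2-|\bar q|^2)|Y|\ge\nu|Z| .
\end{equation}
This is clear if $Z=0$. Otherwise the first term equals $\nu|\zeta|^2/|Z|$. If $k=1$, then $|\zeta|=|Z|$ and we are done. If $k\ge2$, then $\nu^2-|\bar q|^2=\nu^2w^2/|Z|^2$. By the arithmetic--geometric mean inequality the last two terms add up to at least $\nu w^2/|Z|$, which proves \eqref{key}.

Write $D=D^{\bar q}$. On $\{Y\ne0\}$, the $\mathrm dt$-coefficient of $\mathrm d(D|Y|)$ is $D$ times the sum of $\mu|Y|-\langle\hat Y,G\rangle$ and the left side of \eqref{key}. It is therefore at least $-Df$. On $\{Y=0\}$ it vanishes. Hence $D|Y|+\int_0^\cdot Df\dd t$ is a local submartingale. Along a localizing sequence $\theta_n\uparrow\tau$,
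\[
(D|Y|)_{\sigma\wedge\theta_n}\le\E_\sigma\Big[(D|Y|)_{\theta_n}+\int_\sigma^\tau D_tf_t\dd t\Big].
\]
Since $D|Y|$ is continuous and of class (D), \eqref{ap1} follows.

Given $q\in\Q$ and $\sigma\in\Sigma$, let $q'=q\one_{[0,\sigma]}+\bar q\one_{(\sigma,\tau]}\in\Q$. Then $D^{q'}_t=D^q_\sigma D_t/D_\sigma$ for $t\ge\sigma$. Multiplying \eqref{ap1} by $D^q_\sigma/D_\sigma$ gives $\E[D^q_\sigma|Y_\sigma|]\le\E[X^{q'}(|Y_\tau|,f)]$, and hence \eqref{ap2}.
\end{proof}

\subsection{From integrability to uniform integrability}\label{sectrunc}

Fix an envelope $(\eta,f)$ and a finite, continuous, nondecreasing process $K$ with $K_0=0$ and $K_t\ge\int_0^t(|\mu|+\nu^2+f)\dd s$. Put
\begin{equation}\label{trunc}
\tau_n=\inf\{t:K_t\ge n\}\wedge\tau,\qquad\Omega_n=\{K_\tau<n,\ \eta\le n\}.
\end{equation}
Then $\tau_n=\tau$ on $\Omega_n$, $\Omega_n\in\F_{\tau_n}$, and $\Omega_n\uparrow\Omega$. Define
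\[
X^q_n=X^q(\eta\one_{\Omega_n},f\one_{[0,\tau_n]}),\qquad\varepsilon_n=\sup_{q\in\Q}\E[X^q-X^q_n]\in[0,\infty].
\]

\begin{lem}\label{tail}
Condition {\rm(U)} holds if and only if $\varepsilon_n\to0$. If {\rm(U)} fails, there are $\delta>0$, integers $n_1<n_2<\cdots$ and $q_j\in\Q$ with
\begin{equation}\label{hump}
\E\big[X^{q_j}_{n_{j+1}}-X^{q_j}_{n_j}\big]\ge\delta,\qquad j\ge1 .
\end{equation}
\end{lem}

\begin{proof}
Since $0\le X^q-X^q_n\le X^q\one_{\Omega_n^c}$, (U) implies $\varepsilon_n\to0$. Conversely, $X^q_n\le2n\sup_{t\le\tau_n}D^q_t$, so for fixed $n$ the family $\{X^q_n\}_q$ is bounded in $L^2$ by \eqref{L2}. Thus $\varepsilon_n\to0$ implies (U).

If (U) fails, the nonincreasing sequence $\varepsilon_n$ stays above some $\delta>0$. Given $n_j$, choose $q_j$ with $\E[X^{q_j}-X^{q_j}_{n_j}]>\delta$. Then choose $n_{j+1}$ by monotone convergence.
\end{proof}

\begin{pro}\label{auto}
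If $k\ge2$, or if $\int_0^\tau\nu_t^2\dd t$ is bounded, then {\rm(I)} and {\rm(U)} are equivalent.
\end{pro}

\begin{proof}
Clearly (U) implies (I). Let $k\ge2$, suppose that (U) fails, and take $q_j,n_j$ as in \eqref{hump}. By \eqref{defD},
\begin{equation}\label{square}
(D^q_t)^2=\EE(2q)_t\,e^{\int_0^t(2\mu_s+\nu_s^2)\dd s},\qquad q\in\Q .
\end{equation}
Let $\lambda_j=6/(\pi j)^2$, so that $\sum_j\lambda_j=1$, and put
\[
L=\sum_j\lambda_j\EE(2q_j),\qquad H=\sum_j2\lambda_j\EE(2q_j)q_j .
\]
The variables $\sup_{t\le\tau_n}\EE(2q_j)_t$ are bounded in $L^2$ uniformly in $j$. So on each $[0,\tau_n]$ both series converge, and $L=1+\int_0^\cdot H\dd B$. Moreover $L>0$ and $|H|\le2\nu L$. Hence $q=H/(2L)$ belongs to $\Q$ and $L=\EE(2q)$.

By \eqref{square}, $D^q\ge\sqrt{\lambda_j}\,D^{q_j}$ for every $j$. Therefore
\[
\E[X^q]\ge\sum_j\E\big[X^q_{n_{j+1}}-X^q_{n_j}\big]\ge\delta\sum_j\sqrt{\lambda_j}=\infty,
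\]
and (I) fails.

If $\int_0^\tau\nu^2\dd t\le M$, the weights \eqref{defD} for $\kappa=0$ and $\kappa=1$ differ by a factor between $1$ and $e^{M/2}$. The case $k=1$ then follows from the case $k\ge2$.
\end{proof}

This argument is modelled on the standard proof that a $2$-concave Banach lattice is order continuous; see \cite{LT}.

\begin{rmk}
For $k=1$ the two conditions differ in general. Take $d=1$, $\mu=0$, $\nu=1$, $(\eta,f)=(1,0)$, and let $\tau$ be the first time at which $e^{B_t-t/2}=1/2$. Then (I) holds. But $\EE(1)$ is not of class (D), so the choices $q=\one_{[0,\sigma]}$ violate (U).
\end{rmk}

\section{Main results}

\subsection{Existence and uniqueness}

Let $\G$ be the set of generators satisfying the following assumptions.
\begin{itemize}
\item[(G1)] The map $y\mapsto g(t,y,z)$ is continuous for every $z$.
\item[(G2)] For each $y\in\R^k$, $\int_0^\tau|g(t,y,0)|\dd t<\infty$ almost surely.
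\item[(G3)] Inequalities \eqref{mon} and \eqref{lip} hold for all $y,y',z,z'$.
\end{itemize}

\begin{thm}[Existence and uniqueness]\label{main}
Let $g\in\G$. Assume that the envelope $(|\xi|,|g(\cdot,0,0)|)$ satisfies {\rm(I)} if $k\ge2$, and {\rm(U)} if $k=1$. Then BSDE \eqref{bsde} has exactly one $\D$-solution, and
\begin{equation}\label{mainest}
\|Y\|_\D\le\sup_{q\in\Q}\E\Big[D^q_\tau|\xi|+\int_0^\tau D^q_t|g(t,0,0)|\dd t\Big]<\infty .
\end{equation}
If $(Y',Z')$ is a $\D$-solution of another equation BSDE$(\xi',\tau,g')$ with $g'\in\G$, then
\begin{equation}\label{stab}
\|Y-Y'\|_\D\le\sup_{q\in\Q}\E\Big[D^q_\tau|\xi-\xi'|+\int_0^\tau D^q_t\,|(g-g')(t,Y'_t,Z'_t)|\dd t\Big].
\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{auto}, (U) holds for every $k$, so the supremum in \eqref{mainest} is finite. Existence under (U) is proved in Section 4.

By (G3), Proposition \ref{apriori} applies to $Y$ with $f=|g(\cdot,0,0)|$. It also applies to $Y-Y'$ with $f=|(g-g')(\cdot,Y',Z')|$, which is pathwise integrable by \eqref{lip} and Lemma \ref{growth} below. This gives \eqref{mainest} and \eqref{stab}. For $(\xi',g')=(\xi,g)$ we obtain $Y=Y'$, and then $Z=Z'$ by taking the quadratic variation of $Y-Y'$.
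\end{proof}

\begin{rmk}\label{rmkgrowth}
Put $\psi_r(t)=\sup_{|y|\le r}|g(t,y,0)-g(t,0,0)|$. The growth conditions of \cite{LZF,LF,ZLHF} ask that a weighted integral of $\psi_{r\alpha_t}(t)$ have finite expectation for every $r$. Here $\alpha$ is a process whose paths are bounded away from zero (in \cite{LZF}, $\alpha$ is nonincreasing and we read its positivity as including $t=\tau$). Each of these conditions implies $\int_0^\tau\psi_r\dd t<\infty$ for all $r$. Together with the assumption made there on $g(\cdot,0,0)$, it implies (G2).

Assumption (G2) cannot be deleted. For $k=1$, $\tau=\infty$, $\xi=1$ and $g=-y$ there is no solution, because $Y_t\to1$ forces $\int_0^\infty|Y_t|\dd t=\infty$.
\end{rmk}

\subsection{Necessity of the integrability condition}

Call a triple $(\xi,\sigma,g)$ with $\sigma\in\Sigma$ and $g\in\G$ \emph{elementary} if
\begin{itemize}
\item $\xi$ is $\F_\sigma$-measurable, bounded, and zero on $\{\sigma<\tau\}$;
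\item for each $r$, the variable $\int_0^\sigma(|\mu_t|+\nu_t^2+|g(t,0,0)|+\psi_r(t))\dd t$ is bounded.
\end{itemize}
The only existence theorem that we quote is the following special case of \cite[Corollary 4.4]{LXF}.

\begin{pro}\label{classical}
If $(\xi,\sigma,g)$ is elementary, then BSDE$(\xi,\sigma,g)$ has a unique solution with $\E[\sup_{t\le\sigma}|Y_t|^2+\int_0^\sigma|Z_t|^2\dd t]<\infty$.
\end{pro}

We call it the \emph{classical solution} and extend it by $(0,0)$ on $(\sigma,\tau]$. By \eqref{L2} and the Cauchy--Schwarz inequality, the extension is a $\D$-solution of
\begin{equation}\label{ext}
\text{BSDE}\big(\xi,\ \tau,\ g-\one_{t>\sigma}\,g(t,0,0)\big).
\end{equation}

Statement (c) below involves only classical solutions. The necessity of (U) is therefore not a consequence of our choice of the space $\D$.

\begin{thm}[Necessity]\label{nec}
For an envelope $(\eta,f)$, the following are equivalent.
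\begin{itemize}
\item[\rm(a)] Condition {\rm(U)} holds.
\item[\rm(b)] BSDE$(\xi,\tau,g)$ has a $\D$-solution whenever $g\in\G$, $|\xi|\le\eta$ and $|g(\cdot,0,0)|\le f$.
\item[\rm(c)] If $(\xi_j,\sigma_j,g_j)$ are elementary, $|\xi_j|\le\eta$, $|g_j(\cdot,0,0)|\le f$ and $|\xi_j|+\int_0^{\sigma_j}|g_j(t,0,0)|\dd t\to0$ almost surely, then the classical solutions satisfy $Y^j_0\to0$.
\end{itemize}
If $k\ge2$ or $\int_0^\tau\nu^2\dd t$ is bounded, they are also equivalent to {\rm(I)}. When they hold, the supremum of $|Y_0|$ over the equations in {\rm(b)} equals $\sup_q\E[X^q]$.
\end{thm}

\begin{proof}
The assertion about (I) is Proposition \ref{auto}, and (a)$\Rightarrow$(b) follows from Theorem \ref{main}. The last assertion follows from \eqref{mainest} and Lemma \ref{lin}. We use the notation of Section \ref{sectrunc}.

\medskip
(a)$\Rightarrow$(c). Fix $n$ and put $R_j=|\xi_j|\one_{\Omega_n}+\int_0^{\sigma_j\wedge\tau_n}|g_j(t,0,0)|\dd t$. Then $R_j\le2n$ and $R_j\to0$. Applying \eqref{ap2} to \eqref{ext} gives
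\[
|Y^j_0|\le\varepsilon_n+\|R_j\|_{L^2}\,\sup_q\Big\|\sup_{t\le\tau_n}D^q_t\Big\|_{L^2}.
\]
Let $j\to\infty$ and then $n\to\infty$.

\medskip
(c)$\Rightarrow$(a). If (U) fails, take $q_j,n_j$ as in \eqref{hump} and consider
\[
\Lin\big(q_j,\ \eta\one_{\Omega_{n_{j+1}}\setminus\Omega_{n_j}},\ f\one_{(\tau_{n_j},\tau_{n_{j+1}}]}\big).
\]
With $\sigma_j=\tau_{n_{j+1}}$ this is an elementary problem, and its data vanish on $\Omega_{n_j}$. Yet $|Y_0^j|\ge\delta$ by Lemma \ref{lin}. So (c) fails.

\medskip
(b)$\Rightarrow$(a). Lemma \ref{lin} gives (I), which settles the case $k\ge2$. Let $k=1$, and let $(V,Z)$ be the $\D$-solution with terminal value $\eta$ and generator $\mu y+\nu|z|+f$. For $q\in\Q$, the drift of $D^qV+\int_0^\cdot D^qf\dd t$ is $D^q(\langle q,Z\rangle-\nu|Z|)\le0$. Since $D^qV$ is of class (D), localization gives
\begin{equation}\label{super}
D^q_\sigma V_\sigma\ge\E_\sigma\Big[D^q_{\sigma'}V_{\sigma'}+\int_\sigma^{\sigma'}D^q_tf_t\dd t\Big],\qquad\sigma\le\sigma'\text{ in }\Sigma.
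\end{equation}
In particular $V\ge0$. In \eqref{trunc} take $K_t=\int_0^t(|\mu|+\nu^2+f)\dd s+\sup_{s\le t}|V_s-V_0|$, and put
\[
\phi_n(q)=\E\big[D^q_{\tau_n}V_{\tau_n}\one_{\Omega_n^c}\big].
\]
By \eqref{super}, $\phi_n(q)$ is nonincreasing in $n$ and dominates $\E[X^q-X^q_n]$. By the class (D) property, $\phi_n(q)\to0$ for each $q$. In view of Lemma \ref{tail}, it remains to show that this convergence is uniform. We use the weak compactness of Girsanov densities, an idea that goes back to Bene\v s \cite{Benes}.

In the Hilbert space of processes with $\E\int_0^{\tau_m}|H|^2\dd t<\infty$, consider the closed convex set
\[
C_m=\Big\{H:\ |H_t|\le\nu_t\Big(1+\int_0^tH_s\dd B_s\Big)\text{ on }[0,\tau_m]\Big\}.
\]
Its elements are exactly the restrictions of the processes $H^q=\EE(q)q$, $q\in\Q$. Indeed, given $H\in C_m$, put $L=1+\int_0^\cdot H\dd B$ and $q=\one_{L>0}H/L$; then $H=Lq$, so $L=\EE(q)$. Hence $C_m$ is bounded, and so weakly compact. Furthermore,
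\[
\phi_m(q)=\E\Big[\Big(1+\int_0^{\tau_m}H^q\dd B\Big)e^{\int_0^{\tau_m}\mu\dd t}\,V_{\tau_m}\one_{\Omega_m^c}\Big]
\]
is a continuous affine function of $H^q\in C_m$, because the last three factors are bounded.

Suppose that $\phi_n(q_n)\ge\delta>0$ for all $n$. By a diagonal argument, a subsequence of $H^{q_n}$ converges weakly in every $C_m$. The limits are consistent, so they are the restrictions of a single $H^q$ with $q\in\Q$. Since $\phi_m(q_n)\ge\delta$ for $n\ge m$, we get $\phi_m(q)\ge\delta$ for all $m$. This contradicts $\phi_m(q)\to0$.
\end{proof}

\subsection{Two corollaries}

We first return to a single weight. For $r>1$ and $W$ as in \eqref{weight}, definition \eqref{defD} gives
\begin{equation}\label{power}
\Big(\frac{D^q_t}{W_t}\Big)^r=\EE(rq)_t\exp\Big(\frac r2\int_0^t\big[(r-1)|q_s|^2+\kappa(\nu_s^2-|q_s|^2)-2(a_s-\mu_s)\big]\dd s\Big).
\end{equation}

\begin{cor}\label{corW}
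Let $\rho>0$, with $\rho\ge1$ if $k\ge2$, and let $W$ be as in \eqref{weight}. Let $g\in\G$, and put
\[
p_0=1+\frac1\rho,\qquad F=\int_0^\tau W_t|g(t,0,0)|\dd t .
\]
\begin{itemize}
\item[\rm(i)] If $W_\tau\xi\in L^{p_0}$ and $\int_0^\infty\PP(F>x)^{1/p_0}\dd x<\infty$, then \eqref{bsde} has exactly one solution for which $|WY|^{p_0}$ is of class {\rm(D)}.
\item[\rm(ii)] If $W_\tau|\xi|+F\in L^p$ for some $p>p_0$, then \eqref{bsde} has exactly one solution with $\sup_tW_t|Y_t|\in L^p$.
\end{itemize}
\end{cor}

\begin{proof}
(i) Let $q\in\Q$ and $\Lambda=D^q/W$. Take $r=1+\rho$, the exponent conjugate to $p_0$. The bracket in \eqref{power} is then at most $-(\rho-\kappa)(\nu^2-|q|^2)\le0$. So $\Lambda^{1+\rho}$ is a positive supermartingale.

Fix $\sigma\in\Sigma$ and put $\Lambda^*=\sup_{t\ge\sigma}\Lambda_t/\Lambda_\sigma$. The maximal inequality gives $\PP_\sigma(\Lambda^*>u)\le u^{-1-\rho}$. Hence, for any event $A$,
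\[
\E_\sigma[\Lambda^*\one_A]\le\int_0^\infty\min\{\PP_\sigma(A),u^{-1-\rho}\}\dd u=p_0\,\PP_\sigma(A)^{1/p_0}.
\]
Write $F=\int_0^\infty\one_{F>x}\dd x$, and apply H\"older's inequality to the terminal value. This yields
\begin{equation}\label{lor}
\begin{split}
&\frac1{\Lambda_\sigma}\E_\sigma\Big[\one_A\Big(D^q_\tau|\xi|+\int_\sigma^\tau D^q_t|g(t,0,0)|\dd t\Big)\Big]\\
&\qquad\le\big(\E_\sigma[\one_A|W_\tau\xi|^{p_0}]\big)^{1/p_0}+p_0\int_0^\infty\PP_\sigma(A\cap\{F>x\})^{1/p_0}\dd x .
\end{split}
\end{equation}
For $\sigma=0$ the right side is finite, does not depend on $q$, and tends to zero with $\PP(A)$. Thus (U) holds, and Theorem \ref{main} provides a $\D$-solution. By \eqref{ap1} and \eqref{lor},
\begin{equation}\label{pointwise}
W_\sigma|Y_\sigma|\le\big(\E_\sigma[|W_\tau\xi|^{p_0}]\big)^{1/p_0}+p_0\int_0^\infty\PP_\sigma(F>x)^{1/p_0}\dd x .
\end{equation}
The $p_0$th power of the first term is uniformly integrable in $\sigma$. The integral over $[0,N]$ is at most $N$. By Minkowski's inequality, the integral over $(N,\infty)$ has $L^{p_0}$-norm at most $\int_N^\infty\PP(F>x)^{1/p_0}\dd x$, which tends to zero as $N\to\infty$. So $|WY|^{p_0}$ is of class (D).

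Conversely, if $|WY|^{p_0}$ is of class (D), then so is $D^q|Y|=\Lambda W|Y|$, by H\"older's inequality and $\E[\Lambda_\sigma^{1+\rho}]\le1$. Uniqueness now follows from Theorem \ref{main}.

(ii) Choose $p_1\in(p_0,p)$. By Markov's inequality,
\[
\int_0^\infty\PP_\sigma(F>x)^{1/p_0}\dd x\le\frac{p_1}{p_1-p_0}\big(\E_\sigma[F^{p_1}]\big)^{1/p_1}.
\]
So (i) applies, and \eqref{pointwise} gives $W_\sigma|Y_\sigma|\le C(\E_\sigma[(W_\tau|\xi|+F)^{p_1}])^{1/p_1}$. Doob's inequality in $L^{p/p_1}$ shows that $\sup_tW_t|Y_t|\in L^p$. Uniqueness follows from (i).
\end{proof}

\begin{rmk}\label{compare}
(i) For $\rho>\max\{1,\frac1{p-1}\}$, the a priori estimate \cite[Proposition 2.2]{ZLHF} shows that the solution in (ii) also satisfies $(\int_0^\tau W^2|Z|^2\dd t)^{1/2}\in L^p$. With Remark \ref{rmkgrowth}, this recovers \cite[Theorem 3.1]{LZF} and the existence and uniqueness theorems for $p>1$ in \cite{LF,ZLHF}.

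(ii) Theorem 4.2 of \cite{ZZF} corresponds to $k=1$ and $\rho=\theta/(p-1)$ with $\theta>1$. By Corollary \ref{corW}(ii) it remains true for $k\ge2$ if $\theta\ge p-1$. By Example \ref{exsub} it is false for $k\ge2$ if $\theta<p-1$.

(iii) The solution spaces have to change at the endpoints. For $p=p_0$, the variable $\sup_tW_t|Y_t|$ need not be in $L^p$; see Section 2.2 of \cite{LZF} or of \cite{ZLHF}. For $\rho=1$, no moment of $\int_0^\tau W^2|Z|^2\dd t$ need be finite. To see this, take $k=2$, $d=1$, $\mu=0$, $\nu=1$, $g=iz$ and $W_t=e^{t/2}$. Then $Y_t=e^{-iB_t-t/2}$, $Z=-iY$ is a solution with $W|Y|=1$. But $\int_0^\tau W^2|Z|^2\dd t=\tau$, which may be any finite stopping time.
\end{rmk}

\begin{cor}\label{corO}
Let $k\ge1$, $g\in\G$, and $\int_0^\tau\nu_t^2\dd t\le M$ for a constant $M>0$. Put
\[
\Xi=e^{\int_0^\tau\mu_s\dd s}|\xi|+\int_0^\tau e^{\int_0^t\mu_s\dd s}|g(t,0,0)|\dd t,\qquad\Psi(y)=y\,e^{\sqrt{2M\log(1+y)}} .
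\]
If $\E[\Psi(\Xi)]<\infty$, then \eqref{bsde} has exactly one $\D$-solution.
\end{cor}

\begin{proof}
We use a variant of an inequality of Hu and Tang \cite{HT}:
\begin{equation}\label{young}
e^xy\le e^{2M}\big(\Psi(y)+e^{x^2/(2M)-x}\big),\qquad x,y\ge0 .
\end{equation}
If $x\le2M+\sqrt{2M\log(1+y)}$, the first term suffices. Otherwise $y\le e^{(x-2M)^2/(2M)}$, and the second term suffices.

Let $q\in\Q$. By the Dambis--Dubins--Schwarz theorem, on an extension of the probability space, $\sup_t\int_0^tq\dd B\le m$, where $m$ is the maximum of a Brownian motion on $[0,M]$. Then $X^q\le e^{M/2}e^m\Xi$. The density of $m$ is $\sqrt{2/(\pi M)}\,e^{-x^2/(2M)}$ on $[0,\infty)$, so \eqref{young} gives $\E[X^q]<\infty$. Now apply Proposition \ref{auto} and Theorem \ref{main}.
\end{proof}

\begin{rmk}
For constant $\nu$ and $\tau=T$, the function $\Psi$ with $M=\nu^2T$ is the critical function of \cite{FH}, where $k=1$. No weaker condition on the law of $|\xi|$ is sufficient. Take $\tau=1$, $d=1$, $\mu=0$ and $q=\nu=\sqrt M$. Realize the given law as $\eta=h(B_1)$ with $h\ge0$ nondecreasing. If $\E[D^q_1\eta]<\infty$, then $h(x)\PP(B_1\ge x)$ is bounded for $x\ge0$. Hence $\sqrt{2\log(1+h(x))}\le x+C$ for $x\ge0$, and so $\E[\Psi(\eta)]<\infty$.
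\end{rmk}

\subsection{Examples}

In this subsection $d=1$, $\mu=0$ and $\nu=1$.

\begin{ex}
Let $k=2$, $\tau=1$, and
\[
g(t,y,z)=-e^{B_t^4}|y|^2y+(|z_2|,|z_1|)^*,\qquad|\xi|=\frac{e^{B_1^2/2-|B_1|}}{1+B_1^2}.
\]
Then $g\in\G$. Also $\sqrt{2\log(1+|\xi|)}\le|B_1|+2$ and $\E[|\xi|e^{|B_1|}]<\infty$, so Corollary \ref{corO} applies with $M=1$. The system is coupled in $z$, and $\xi$ lies in no $L^p$ with $p>1$.
\end{ex}

The next two examples show that the range of Corollary \ref{corW} is exact. In both, $\rho>0$, $W_t=e^{\rho t/2}$, $p>1$ and $r=p/(p-1)$. Existence fails even in the large class
\begin{equation}\label{large}
\sup_{\sigma\in\Sigma}\E\big[|W_\sigma Y_\sigma|^p\big]<\infty .
\end{equation}

\begin{ex}[Below the critical values]\label{exsub}
Suppose that $p<1+1/\rho$, or that $k\ge2$ and $\rho<1$. There is a linear generator with $g(\cdot,0,0)=0$ for which each of the following occurs with a suitable finite stopping time $\tau$:
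\begin{itemize}
\item[(i)] some $\xi$ with $W_\tau\xi\in L^p$ admits no solution satisfying \eqref{large};
\item[(ii)] $\xi=0$ admits a nonzero solution with $\sup_tW_t|Y_t|\in L^p$.
\end{itemize}
The construction adapts \'Emery's rotation example; see \cite{Jackson} for its role in linear BSDE systems.

Take the constant $q=1$ if $p<1+1/\rho$, and $q=0$ otherwise. By \eqref{power},
\[
(D^q_t/W_t)^r=L_te^{\lambda t},\qquad L_t=e^{rqB_t-r^2q^2t/2},
\]
where $\lambda=\frac r2(r-1-\rho)$ in the first case and $\lambda=\frac r2(1-\rho)$ in the second. In both cases $\lambda>0$. Let $\hat B_t=B_t-rqt$. For $\gamma>0$, define the finite stopping time
\[
\tau=\inf\{t:\sqrt{2\gamma}\,|\hat B_t|=\pi/2\}.
\]
Girsanov's theorem and the classical formula for the exit time of Brownian motion from an interval give
\begin{equation}\label{exit}
P_n:=\E[L_n\one_{\tau>n}]\sim\frac4\pi e^{-\gamma n},\qquad n\to\infty .
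\end{equation}

For (i), take $\gamma=\lambda$. By \eqref{exit},
\[
\sup_n\E\big[(D^q_n/W_n)^r\one_{\tau>n}\big]<\infty,\qquad
\E\big[(D^q_\tau/W_\tau)^r\big]\ge\sum_ne^{\lambda n}(P_n-P_{n+1})=\infty .
\]
By the converse of H\"older's inequality, there is an $\F_\tau$-measurable $\eta\ge0$ with $W_\tau\eta\in L^p$ and $\E[D^q_\tau\eta]=\infty$. Suppose that $\Lin(q,\eta,0)$ has a solution satisfying \eqref{large}. Since $\sup_{t\le n\wedge\tau}D^q_t/W_t$ has all moments, the local martingale $\Gamma\tilde Y$ of Lemma \ref{lin} is of class (D) on $[0,n\wedge\tau]$. Hence
\[
\E[D^q_\tau\eta\one_{\tau\le n}]=\tilde Y_0-\E[\Gamma_n\tilde Y_n\one_{\tau>n}] .
\]
The right side is bounded in $n$ by H\"older's inequality, while the left side tends to infinity. This is a contradiction.

For (ii), take $\gamma=\lambda/2$ and $N_t=L_te^{\gamma t}\cos(\sqrt{2\gamma}\,\hat B_t)$. By It\^o's formula, $\mathrm dN=H\dd B$ for a continuous process $H$. Also $N_0=1$ and $N_\tau=0$. So $Y=N/\Gamma$, $Z=H/\Gamma-cY$ is a nonzero solution of $\Lin(q,0,0)$. Since $p/r=p-1$,
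\[
|W_tY_t|^p\le L_t\,e^{(p\gamma-(p-1)\lambda)t}.
\]
By independence of increments, $\E[\one_{\tau>n}\sup_{n\le t\le n+1}L_t]\le CP_n$. With \eqref{exit} this gives
\[
\E\Big[\sup_{t\le\tau}|W_tY_t|^p\Big]\le C'\sum_ne^{(p-1)(\gamma-\lambda)n}<\infty .
\]
\end{ex}

\begin{ex}[The Lorentz condition is optimal]\label{exlor}
Let $p=1+1/\rho$. Let $F_0\ge0$ be any finite random variable with $\int_0^\infty\PP(F_0>x)^{1/p}\dd x=\infty$. We construct a linear equation with $\xi=0$ and $\PP(F>x)\le\PP(F_0>x)$ for all $x\ge0$, which has no solution satisfying \eqref{large}. Note that $F_0$ may belong to $L^p$, for instance if $\PP(F_0>x)=(x\log x)^{-p}$ for large $x$. In particular, the square integrability of $F$ assumed in \cite{LZF} is not enough when $\rho=1$.

Take $q=1$. Since $r=1+\rho$, \eqref{power} gives $D^q/W=L^{1/r}$ with $L_t=e^{rB_t-r^2t/2}$. For $j\ge1$ define
\[
\tau=\inf\{t:L_t=\tfrac12\},\quad T_j=\inf\{t:L_t=2^j\},\quad S_j=(T_j+1)\wedge\inf\{t>T_j:L_t=2^{j-1}\}.
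\]
By optional stopping, $\PP(T_j<\tau)=(2^{j+1}-1)^{-1}\in[2^{-j-1},2^{-j}]$. On $\{T_j<\tau\}$ we have $S_j<\tau$. By the strong Markov property, $\E[S_j-T_j\mid\F_{T_j}]$ equals there a constant $\delta>0$ independent of $j$. Put $x_0=0$ and
\[
x_j=\inf\{x\ge0:\PP(F_0>x)\le2^{-j}\},\qquad
W_tf_t=\sum_{j\ge1}(x_j-x_{j-1})\one_{T_j<\tau}\one_{(T_j,S_j]}(t).
\]
Then $F=\int_0^\tau Wf\dd t\le x_J$, where $J=\#\{j:T_j<\tau\}<\infty$. If $j$ is the first index with $x_j>x$, then
\[
\PP(F>x)\le\PP(J\ge j)\le2^{-j}<\PP(F_0>x).
\]
On the other hand, $L\ge2^{j-1}$ on $(T_j,S_j]$, so
\[
\E\int_0^\tau D^q_tf_t\dd t\ge\frac\delta4\sum_{j\ge1}(x_j-x_{j-1})2^{-(j-1)/p}\ge\frac\delta4\int_0^\infty\PP(F_0>x)^{1/p}\dd x=\infty .
\]
Let $(Y,Z)$ solve $\Lin(q,0,f)$, and let $\theta_n\uparrow\tau$ localize the local martingale of Lemma \ref{lin}. Since $\E[L_{\theta_n}]\le1$, H\"older's inequality gives
\[
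\E\int_0^{\theta_n}D^q_tf_t\dd t\le|Y_0|+\|W_{\theta_n}Y_{\theta_n}\|_{L^p}.
\]
Hence \eqref{large} fails.
\end{ex}

\section{Proof of the existence part of Theorem \ref{main}}

We first show that (G2) controls $g$ on balls. We then approximate \eqref{bsde} by elementary problems.

\subsection{Local boundedness of the generator}

The next lemma is a quantitative form of the classical local boundedness of monotone maps.

\begin{lem}\label{growth}
If $g\in\G$, then $\int_0^\tau\psi_r(t)\dd t<\infty$ almost surely for every $r$.
\end{lem}

\begin{proof}
Fix $(\omega,t)$ and let $h(y)=g(t,y,0)-\mu_ty$, so that $\langle y-x,h(y)-h(x)\rangle\le0$. Given $|y|\le r$, choose $x\in\{-(r+1),r+1\}^k$ with $x_ih_i(y)\le0$ for all $i$. Then
\[
|h(y)|\le\sum_i|h_i(y)|\le\langle y-x,h(y)\rangle\le\langle y-x,h(x)\rangle\le(2r+1)\sqrt k\,|h(x)| .
\]
There are only $2^k$ such points $x$. The claim follows from (G2) and $\int_0^\tau|\mu|\dd t<\infty$.
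\end{proof}

\subsection{Approximation by elementary problems}

Let $g\in\G$, $\eta=|\xi|$ and $f=|g(\cdot,0,0)|$, and assume (U).

\medskip
\noindent{\bf First step: the approximating equations.}
By Lemma \ref{growth} there are constants $b_j>0$ with $\PP(b_j\int_0^\tau\psi_j\dd t>2^{-j})\le2^{-j}$. By the Borel--Cantelli lemma,
\[
K_t=\int_0^t\Big(|\mu_s|+\nu_s^2+f_s+\sum_{j\ge1}b_j\psi_j(s)\Big)\dd s
\]
is finite on $[0,\tau]$. Define $\tau_n$, $\Omega_n$ and $\varepsilon_n$ as in Section \ref{sectrunc} with this $K$. By Lemma \ref{tail}, $\varepsilon_n\to0$.

Since $K_{\tau_n}\le n$, the triple $(\xi\one_{\Omega_n},\tau_n,g)$ is elementary. Proposition \ref{classical} and \eqref{ext} give a $\D$-solution $(Y^n,Z^n)$ of
\begin{equation}\label{approx}
Y^n_t=\xi\one_{\Omega_n}+\int_t^\tau\big(g(s,Y^n_s,Z^n_s)-\one_{s>\tau_n}g(s,0,0)\big)\dd s-\int_t^\tau Z^n_s\dd B_s .
\end{equation}

\medskip
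\noindent{\bf Second step: convergence of $Y^n$.}
For $m>n$ put $\bar Y=Y^m-Y^n$ and $\bar Z=Z^m-Z^n$. Then $\mathrm d\bar Y=-G\dd t+\bar Z\dd B$, where by (G3)
\begin{equation}\label{diff}
\langle\bar Y,G\rangle\le|\bar Y|\big(f\one_{(\tau_n,\tau]}+\mu|\bar Y|+\nu|\bar Z|\big).
\end{equation}
Also $|\bar Y_\tau|\le\eta\one_{\Omega_n^c}$. Proposition \ref{apriori} gives
\begin{equation}\label{cauchy}
\|Y^m-Y^n\|_\D\le\varepsilon_n .
\end{equation}
Take $q=0$ and stop when $D^0|\bar Y|$ first reaches a level $x>0$. This gives
\[
\PP\Big(\sup_tD^0_t|\bar Y_t|\ge x\Big)\le\varepsilon_n/x.
\]
Since $\inf_tD^0_t>0$, the sequence $Y^n$ converges uniformly on $[0,\tau]$, in probability, to a continuous process $Y$. By \eqref{cauchy} and Fatou's lemma, $\|Y-Y^n\|_\D\le\varepsilon_n$. Thus for each $q$ the family $\{D^q_\sigma|Y_\sigma|\}_{\sigma\in\Sigma}$ is approximated in $L^1$, uniformly in $\sigma$, by uniformly integrable families. Hence $Y\in\D$.

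\medskip
\noindent{\bf Third step: convergence of $Z^n$.}
Fix $j\ge1$ and $\gamma\in(0,1)$. Let $n$ be so large that $\varepsilon_n<\gamma$; then $|\bar Y_0|<\gamma$. Put $\sigma=\tau_j\wedge\inf\{t:|\bar Y_t|\ge\gamma\}$. On $[0,\sigma]$, \eqref{diff} implies
\[
2\langle\bar Y,G\rangle\le2\gamma(f+|\mu|+\nu^2)+\tfrac12|\bar Z|^2 .
\]
It\^o's formula for $|\bar Y|^2$, localization and monotone convergence give $\E\int_0^\sigma|\bar Z|^2\dd t\le2\gamma^2+4j\gamma$. Hence, for $x>0$,
\[
\PP\Big(\int_0^\tau|\bar Z_t|^2\dd t>x\Big)\le\PP(\tau_j<\tau)+\PP\Big(\sup_t|\bar Y_t|\ge\gamma\Big)+\frac{2\gamma^2+4j\gamma}x .
\]
Let $m,n\to\infty$, then $\gamma\to0$, and then $j\to\infty$. It follows that there is a process $Z$ with $\int_0^\tau|Z|^2\dd t<\infty$ and $\int_0^\tau|Z^n-Z|^2\dd t\to0$ in probability. Consequently $\int_0^\cdot Z^n\dd B\to\int_0^\cdot Z\dd B$ uniformly on $[0,\tau]$, in probability.

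\medskip
\noindent{\bf Fourth step: passage to the limit.}
Pass to a subsequence along which all these convergences hold almost surely, and fix $\omega$ outside a null set. All the paths $Y^n$ and $Y$ stay in a ball of some radius $r=r(\omega)$. Therefore $|g(\cdot,Y,Z)|\le f+\psi_r+\nu|Z|$ is integrable on $[0,\tau]$. Moreover,
\[
|g(t,Y^n_t,Z^n_t)-g(t,Y_t,Z_t)|\le\nu_t|Z^n_t-Z_t|+|g(t,Y^n_t,Z_t)-g(t,Y_t,Z_t)| .
\]
The integral of the first term tends to zero by the Cauchy--Schwarz inequality. The second term tends to zero by (G1) and is dominated by $2\psi_r+2\nu|Z|$, so its integral tends to zero as well. Finally, $\omega\in\Omega_n$ and $\tau_n(\omega)=\tau(\omega)$ for large $n$. Letting $n\to\infty$ in \eqref{approx} shows that $(Y,Z)$ is a $\D$-solution of \eqref{bsde}. \qed

\end{document}
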